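# Minimax rates for testing independence of long-range dependent time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax separation rate for testing independence of two long-range dependent time series that are arbitrary functions of a stationary Gaussian vector sequence. Dependence is measured by the square root of a weighted sum of distance cross-covariances. For memory parameters $D_X,D_Y$, the rate is $n^{-(D_X+D_Y)/2}$, $\sqrt{\log n/n}$ or $n^{-1/2}$, according as $D_X+D_Y$ is below, equal to or above $1$. The first rate improves by an explicit power of $n$ when the cross-dependence decays quickly, and the empirical distance covariance is then suboptimal. We also find the rate for $L^2$-separation over Sobolev classes. The optimal tests keep their level at every sample size for all stationary series, and they adapt to all parameters up to a logarithmic factor. A small ball inequality for Hilbert space-valued sample means shows that dependence can be detected far below the accuracy with which it can be estimated. This phenomenon fails without Gaussian subordination.

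## 1. Introduction

Suppose that we observe $n$ consecutive values of a stationary process $(X_t,Y_t)$ and wish to decide whether its two components are independent. We ask how weak a dependence can be detected when both series have long memory, and we construct tests that reach this limit.

Traditional procedures rely on sample cross-correlations; see Haugh (1976) and Shao (2009). Nonlinear dependence is captured by the distance covariance of Székely, Rizzo and Bakirov (2007). In terms of joint and marginal characteristic functions, its value at lag $h$ is
$$\operatorname{dcov}(X,Y;h)=\iint\big|\varphi_{X_0,Y_h}(u,v)-\varphi_{X_0}(u)\varphi_{Y_0}(v)\big|^2\,\frac{du\,dv}{u^2v^2}.$$
For weakly dependent series, this quantity and its kernel analogues have been studied by Chwialkowski and Gretton (2014), Davis et al. (2018), Diz-Castro et al. (2026) and Ghoshal and Shao (2026), among others.

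Betken and Dehling (2021) took up the long-range dependent (LRD) case. They proposed a weighted sum of empirical distance cross-covariances, derived null limits for subordinated Gaussian data, and proved consistency. For Gaussian series with covariances of order $h^{-D_X}$ and $h^{-D_Y}$ and with $D_X+D_Y<1$, the square root of the empirical distance covariance has null order $n^{-(D_X+D_Y)/2}$. They indicate without proof which deviations their test should detect. This leaves open whether another test could do better. The shift tests of Harris (2020) and Yuan and Shou (2024) are valid under stationarity alone, but those papers give no detection rates.

For i.i.d. data the minimax theory is well developed; see Ingster and Suslina (2003), Berrett, Kontoyiannis and Samworth (2021) and Albert et al. (2022). Duchemin, De Castro and Lacour (2022) obtain separation rates for goodness-of-fit tests on Markov chains. The closest result for independence is due to Yao, Zhou and Zhang (2026). They characterize classes of ergodic processes on which independence is testable, and they obtain minimax rates under summable mixing coefficients. Boguslavskaya (2026) finds sharp power bounds for Lévy processes and for local correlations between transformed fractional Brownian motions. We know of no minimax separation rates for nonparametric independence testing under long memory.

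The usual way to prove a separation rate is to compare the signal with the standard deviation of a statistic under the alternative. Here that method gives the wrong answer. If $D_X=D_Y=D<1/2$, the standard deviation can be of order $n^{-D/2}$, and we show that no estimator of the dependence is more accurate than this. Nevertheless, the minimax separation rate is $n^{-D}$. The reason is that the large fluctuations come from a Gaussian polynomial of bounded degree. Such a polynomial is rarely close to zero, so it rarely cancels the signal.

Section 2 contains the matching upper and lower bounds and the small ball inequality behind them. Section 3 reduces the proofs to auxiliary results. Section 4 compares the new test with the empirical distance covariance. Facts on Gaussian subordination and the detailed proofs are in the appendices.

## 2. Main results

### 2.1. Basic notations and outline of approach

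Fix an integer $M\ge1$ and parameters $D_X,D_Y\in(0,1]$. Put
$$\sigma=D_X+D_Y,$$
and fix $D_{XY}\ge\sigma/2$. Positive constants $C,c$ may change from line to line. They depend only on these parameters, on the smoothness $s$ introduced below, and on the error levels. Spectral densities are defined on $[-\pi,\pi]$.

We measure dependence in either of two settings. In both, $\|\cdot\|$ is the norm of $L^2(\mathbb R^2)$.

**(D)** We have $EX_0^2,EY_0^2\le M$, and
$$\theta_h(u,v)=P(X_0\le u,Y_h\le v)-P(X_0\le u)P(Y_0\le v).$$
By Plancherel's theorem, $\operatorname{dcov}(X,Y;h)=4\pi^2\|\theta_h\|^2$.

**(S)** Each pair $(X_0,Y_h)$ has a density $p_h$, and the marginal densities $p_X,p_Y$ are bounded by $M$. The function $\theta_h=p_h-p_X\otimes p_Y$ has norm at most $M$ in the Sobolev space $H^s(\mathbb R^2)$, where $s>0$.

Given weights with $a_0=1$ and $0\le a_h\le(1+|h|)^{-2}$, the distance of a law $P$ from independence is measured by
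$$\delta(P)=\Big(\sum_{h\in\mathbb Z}a_h\|\theta_h\|^2\Big)^{1/2}.$$
The class $\mathcal P$ consists of all laws that satisfy the conditions of the chosen setting and the following three assumptions.

**Assumption 1.** We have $(X_t,Y_t)=G(\zeta_t)$ with $G$ measurable. Here $(\zeta_t)$ is a stationary Gaussian sequence of standard normal vectors of dimension $d\le M$. The matrices $\Gamma_h=E\zeta_0\zeta_h^\top$ satisfy $\|\Gamma_h\|\le M|h|^{-1/M}$ in operator norm. For all $r\ge0$ and $m\ge1$, the mutual information between $(\zeta_t)_{-r\le t\le0}$ and $(\zeta_t)_{m\le t\le2m}$ is at most $M$.

**Assumption 2.** For every square-integrable $f$, the process $f(X_t)$ has a spectral density bounded by $M\operatorname{Var}(f(X_0))\,|\lambda|^{D_X-1}$. The same holds for $Y$ with $D_Y$.

**Assumption 3.** If $D_{XY}>\sigma/2$, then $\|\theta_h\|\le M|h|^{-D_{XY}}$ for $h\neq0$. If $D_{XY}=\sigma/2$, nothing is required.

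Assumption 1 puts no restriction on the form of the dependence between $X_t$ and $Y_t$, and the latent exponent $1/M$ need not be related to $D_X$ or $D_Y$. Lemma A.2 verifies Assumptions 1 and 2 for the standard LRD models. Assumption 3 is a nonlinear counterpart of the power law in coherency of Sela and Hurvich (2012).

We now define the test. It uses a map $\phi:\mathbb R\to L^2(\mathbb R)$ and a bandwidth $\kappa\ge1$.

- In setting (D), let $\kappa=1$ and $\phi(x)=1_{[x,\infty)}-1_{[0,\infty)}$. Let $\Pi$ be the identity.
- In setting (S), let $\phi(x)=k_\kappa(\cdot-x)$ with $k_\kappa(u)=\sin(\kappa u)/(\pi u)$. Let $\Pi$ be the projection onto frequencies in $[-\kappa,\kappa]^2$.

In both cases $\Pi\theta_h=E[\phi(X_0)\otimes\phi(Y_h)]-E\phi(X_0)\otimes E\phi(Y_0)$.

Choose an integer $K\ge2$ with $n\ge24K$, put $m=\lfloor n/(24K)\rfloor$, and choose an integer $1\le\ell\le m$. For $p=1,\dots,2K$, let $o_p=(12p-11)m$ and call $(o_p-m,o_p+5m]$ the $p$-th window. The windows have length $6m$ and are separated by gaps of length $6m$. For $|h|\le\ell$ set
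$$S_h(p,q)=\frac1{2\ell m}\sum_{g=2\ell+1}^{3\ell}\sum_{t=1}^m\big\{\phi(X_{o_p+t})-\phi(X_{o_p+t+g})\big\}\otimes\big\{\phi(Y_{o_q+t+h})-\phi(Y_{o_q+t+h+g})\big\}.$$
This statistic uses $X$ in window $p$ and $Y$ in window $q$. For $1\le i,j\le K$ put
$$U_{ij}=\sum_{|h|\le\ell}a_h\,\big\langle S_h(2i-1,2j-1),\,S_h(2i,2j)\big\rangle .$$
The test $\Psi(K,\ell,\kappa)$ rejects independence if
$$|U_{ii}|>\max_{j\ne i}|U_{ij}|\qquad\text{for every }i=1,\dots,K. \tag{2.1}$$

Rule (2.1) is the perfect match criterion of Yuan and Shou (2025), applied to segments of one record in place of independent replicates. Inner products of estimates from separate subsamples appear in Shekhar, Kim and Ramdas (2023). The differences at distance $g\approx\ell$ suppress frequencies below $1/\ell$. This reduces the null variance at the price of a bias.

### 2.2. Main theorems

Define
$$r_n=\begin{cases}n^{-D_{XY}/(2D_{XY}+1-\sigma)},&\sigma<1,\\[2pt] \sqrt{\log n/n},&\sigma=1,\\[2pt] n^{-1/2},&\sigma>1,\end{cases}
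\qquad
\varepsilon_n=\begin{cases}r_n&\text{in setting (D)},\\[2pt] \max\{r_n,\,n^{-s/(2s+1)}\}&\text{in setting (S)}.\end{cases}$$
Let $\gamma=1/(2D_{XY}+1-\sigma)$ if $\sigma<1$, and $\gamma=1$ otherwise. The first two theorems show that $\varepsilon_n$ is the minimax separation rate.

**Theorem 2.1.**

(i) If $X$ is any strictly stationary process and $Y$ is independent of $X$, then $\Psi(K,\ell,\kappa)$ rejects with probability at most $1/K$.

(ii) Let $\alpha\in(0,1)$, $K=\lceil1/\alpha\rceil$ and $\ell=\lfloor m^\gamma\rfloor$. In setting (S), let $\kappa=\lfloor m^{1/(2s+1)}\rfloor$. Then for all $n\ge24K$ and all $P\in\mathcal P$,
$$P\big(\Psi(K,\ell,\kappa)\text{ does not reject}\big)\le C\big(\varepsilon_n/\delta(P)\big)^{c}.$$

**Theorem 2.2.** Let $\alpha,\beta\in(0,1)$ and let $M$ be sufficiently large. For every $n\ge2$ and every test that has level $\alpha$ at the members of $\mathcal P$ with independent components, there is $P\in\mathcal P$ with $\delta(P)\ge c\,\varepsilon_n$ at which the power is at most $\alpha+\beta$. With $r_n$ in place of $\varepsilon_n$, this remains true if $X$ and $Y$ are known to be fractional Gaussian noises with parameters $D_X$ and $D_Y$.

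**Remark 2.1.** Let $\sigma<1$. Without Assumption 3 we have $r_n=n^{-(D_X+D_Y)/2}$, which is the null order found by Betken and Dehling. In setting (D) this rate is attained with $\ell=m$, so no parameter needs to be known. As $D_{XY}$ increases, the exponent of $r_n$ moves continuously to $-1/2$. In setting (S), the i.i.d. rate $n^{-s/(2s+1)}$ survives long memory exactly when $D_{XY}\ge s(1-\sigma)$.

The remaining tuning can be avoided at a logarithmic cost.

**Corollary 2.3.** Let $K=\lceil(1+\log_2n)^2/\alpha\rceil$. Reject if $\Psi(K,\ell,\kappa)$ rejects for some powers of two $\ell,\kappa\le m$, with $\kappa=1$ in setting (D). This test has level $\alpha$ under the hypothesis of Theorem 2.1(i). For every choice of $M,D_X,D_Y,D_{XY},s$, its power tends to one uniformly over $\{P\in\mathcal P:\delta(P)\ge(\log n)^C\varepsilon_n\}$.

The rate $\varepsilon_n$ does not involve the memory of the latent sequence. The next theorem shows that the estimation error does, and that covariance decay alone would not give Theorem 2.1.

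**Theorem 2.4.** Let $D\in(0,1)$ and let $M$ be sufficiently large. In both parts, each of $X$ and $Y$ is an i.i.d. uniform sequence, and $\theta_h=0$ for $h\ne0$.

(i) There are laws $P_a\in\mathcal P$, $|a|\le1$, with latent covariances $O(|h|^{-D})$, such that $\delta(P_a)\asymp|a|$. The laws of $n$ observations under $P_a$ and $P_0$ have total variation distance at most $C|a|n^{D/2}$. Hence $\delta$ cannot be estimated with error $o_P(n^{-D/2})$ uniformly over $\mathcal P$.

(ii) For every $n$ there is a stationary law that meets all requirements of $\mathcal P$ except Assumption 1 and has the following properties.

- The maximal correlation of $(X_0,Y_0)$ and $(X_h,Y_h)$ is at most $C|h|^{-D}$.
- The mutual information between past and future is at most $\log2$.
- We have $\delta\ge c\,n^{-D/2}$, but every level $\alpha$ test has power at most $(5+3\alpha)/8$.

### 2.3. A small ball inequality for Hilbert space-valued LRD processes

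For a square-integrable random element $Z$ of a separable Hilbert space, define
$$\nu(Z)=\|E[Z\otimes Z]\|_{\rm HS}^{1/2}.$$
This is the Schatten 4-norm of the map $e\mapsto\langle Z,e\rangle\in L^2(P)$. It is therefore a norm, and it has the following elementary properties.

- **(N1)** If $E\langle Z,e\rangle^2\le b\,E\langle Z_1,e\rangle^2$ for all $e$, then $\nu(Z)^2\le b\,\nu(Z_1)^2$.
- **(N2)** $\|EZ\|^2\le\nu(Z)^2\le E\|Z\|^2$.
- **(N3)** For independent $Z,Z_1$ we have $\nu(Z\otimes Z_1)=\nu(Z)\nu(Z_1)$. Moreover $\|\langle Z,Z_1\rangle\|_{L^2}\le\nu(Z)\nu(Z_1)$, with equality if the two laws agree.
- **(N4)** $\nu\big(\bigoplus_h\sqrt{a_h}Z_h\big)^2\le\sum_ha_h\nu(Z_h)^2$. This follows from (N3) and Minkowski's inequality.

**Theorem 2.5.**

(i) Let Assumption 1 hold, let $j\in\mathbb Z$, and let $F_t=F(\zeta_t,\zeta_{t+j})$ be Hilbert space-valued and square-integrable. Then $m^{-1}\sum_{t=1}^mF_t=V+W$, where $V$ is a polynomial of degree at most $M$ in the latent variables involved, $EV=EF_0$, and
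$$\nu(W)^2\le C\,\nu(F_0)^2/m .$$
The constant does not depend on $j$.

(ii) Let $S=V+W$, where $V$ is a Hilbert space-valued polynomial of degree at most $M$ in a Gaussian vector. Suppose that $\nu(W)^2\le\tau\le\Delta\le\|EV\|^2$ with $\tau>0$. If $S'$ is an independent copy of $S$, then
$$P\big(|\langle S,S'\rangle|\le\Delta^{3/4}\tau^{1/4}\big)\le C(\tau/\Delta)^{1/(8M)}.$$

Part (i) is the splitting of Breuer and Major (1983) and Arcones (1994), expressed in the norm $\nu$. Part (ii) rests on the inequality of Carbery and Wright (2001). It makes no assumption on the variance of $V$.

## 3. Outline of proofs and auxiliary results

Throughout this section $P\in\mathcal P$. Write
$$\Lambda(\ell)=\sum_{j=1}^\ell j^{-\sigma},\qquad \tau=\frac{\kappa+\Lambda(\ell)}m,\qquad \bar\theta_h=\frac1{2\ell}\sum_{2\ell<|g|\le3\ell}\theta_{h+g}.$$
Expanding the definition gives $ES_h(p,p)=\Pi(\theta_h-\bar\theta_h)$. Accordingly we put
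$$\Delta=\sum_{|h|\le\ell}a_h\|\Pi(\theta_h-\bar\theta_h)\|^2 .$$
Let $P^\otimes$ be the law under which the latent variables in different windows are independent, while each window keeps its distribution.

**Proposition 3.1.** If an event $A$ depends on at most four windows, then $P(A)\le e^{2M}P^\otimes(A)^{1/8}$.

**Proposition 3.2.** For $i\neq j$ we have $E^\otimes U_{ij}^2\le C\tau^2$.

**Proposition 3.3.** Let $D^*=D_{XY}$ if $\sigma<1$, and $D^*=1/2$ otherwise. Then
$$\Delta^{1/2}\ge\delta(P)-C\ell^{-D^*}-C\kappa^{-s},$$
where the last term is absent in setting (D).

The first two propositions and Theorem 2.5 give a bound for all values of the tuning parameters.

**Proposition 3.4.** For all $K,\ell,\kappa$,
$$P\big(\Psi(K,\ell,\kappa)\text{ does not reject}\big)\le CK^2(\tau/\Delta)^{1/(64M)}.$$

Theorem 2.1(ii) follows by balancing $\tau$ against the squared bias in Proposition 3.3. For the lower bound we spread a small cross-covariance over the time scales $1,2,4,\dots,\ell$.

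**Proposition 3.5.** Let $M$ be sufficiently large. For $n\ge2$ and all small $b\ge0$, there is a Gaussian law $Q_b\in\mathcal P$ whose components are fractional Gaussian noises with parameters $D_X,D_Y$. They are independent under $Q_0$. Moreover $\delta(Q_b)\ge c\,b\,r_n$, and the $\chi^2$-divergence of $Q_b$ from $Q_0$ on $n$ observations is at most $Cb^2$.

## 4. Finite sample performance

The statistics $U_{ij}$ are explicit. In setting (D) they are sums of products of terms
$$\langle\phi(x)-\phi(y),\phi(x')-\phi(y')\rangle=\tfrac12\big(|x-y'|+|y-x'|-|x-x'|-|y-y'|\big).$$
In setting (S) one uses $\langle\phi(x),\phi(x')\rangle=k_\kappa(x-x')$. By Lemma A.2, Proposition 3.4 applies in setting (D) to all four simulation designs of Betken and Dehling (2021).

We next compare the test with the empirical distance covariance $\operatorname{dcov}_n$. Let $X$ and $Y$ be fractional Gaussian noises with $\sigma<1$. Their spectral densities are bounded below, so for a small $c_0>0$ we may write
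$$X_t=X_t^0+\sqrt{c_0}\,e_t,\qquad Y_t=Y_t^0+\sqrt{c_0}\,e_t'.$$
Let $X^0$, $Y^0$ and the i.i.d. sequence $(e_t,e'_t)$ be independent. Let $e_t,e'_t$ be jointly normal with unit variances and correlation $\rho$, where $|\rho|\le1/2$.

**Proposition 4.1.** For large $M$, these laws belong to $\mathcal P$, whatever the value of $D_{XY}$, and $\delta\asymp|\rho|$. If $\rho=o(n^{-\sigma/2})$, then $n^\sigma\operatorname{dcov}_n(X,Y;0)$ has the same limit law as under independence. In contrast, in setting (D) the power of $\Psi(K,1,1)$ tends to one for fixed $K$ as soon as $\sqrt n|\rho|\to\infty$.

Thus the empirical distance covariance misses the minimax rate by a power of $n$ whenever $\sigma<1$ and $D_{XY}>\sigma/2$.

Our results concern rates. The windows are short and the constants have not been optimized, so we make no claim of superiority in small samples. We have not determined the exact logarithmic cost of adaptation, and we do not cover non-Gaussian latent processes.

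## Appendix A. Gaussian subordination and long-range dependence

For a square-integrable function $F$ of a standard normal vector, let $F^{\le}$ be its projection onto the polynomials of degree at most $M$, and let $F^>=F-F^\le$.

Let $\omega,\omega'$ be jointly Gaussian standard normal vectors with canonical correlations $\varrho_1\ge\varrho_2\ge\cdots$. By Mehler's formula, conditional expectation from $L^2(\omega')$ to $L^2(\omega)$ preserves the Hermite degree. Its singular values in degree $k$ are the products $\prod_i\varrho_i^{k_i}$ with $\sum_i k_i=k$. This has two consequences.

First, let $Q$ be the joint law, $Q^\otimes$ the product of its marginals, and $I$ the mutual information. Then
$$\int(dQ/dQ^\otimes)^2\,dQ^\otimes=\prod_i(1-\varrho_i^2)^{-1}=e^{2I}. \tag{A.1}$$
Second, $|EF_1^>(\omega)F_2^>(\omega')|\le\varrho_1^{M+1}\|F_1\|_{L^2}\|F_2\|_{L^2}$. For a stationary Gaussian sequence $(\omega_t)$ of standard normal vectors and real functions $F_t$, this gives
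$$E\Big(\sum_tF_t^>(\omega_t)\Big)^2\le\Big(\sum_h\|E\omega_0\omega_h^\top\|^{M+1}\Big)\sum_tEF_t(\omega_0)^2. \tag{A.2}$$

Under Assumption 1, the first factor on the right of (A.2) is at most $C$ for $\omega_t=\zeta_t$. Also, (A.1) yields
$$\|\Gamma_j\|^2\le1-e^{-2M}\qquad(j\ne0). \tag{A.3}$$

**Lemma A.1.** Let $A,B\subset\mathbb Z$ be finite and let $D_1,D_2\in(0,1]$. Let $T_1,T_2$ be the covariance matrices on $A$ and $B$ that belong to the spectral densities $|\lambda|^{D_1-1}$ and $|\lambda|^{D_2-1}$. If $g$ is summable on $\mathbb Z^2$, with Fourier series $\hat g$ and restriction $g_{AB}$ to $A\times B$, then
$$\|T_1^{-1/2}g_{AB}T_2^{-1/2}\|_{\rm HS}^2\le\iint|\hat g(\lambda,\mu)|^2|\lambda|^{1-D_1}|\mu|^{1-D_2}\,d\lambda\,d\mu .$$
Likewise $g_A^\top T_1^{-1}g_A\le\int|\hat g|^2|\lambda|^{1-D_1}d\lambda$ for summable $g$ on $\mathbb Z$.

*Proof.* The left side is the supremum of $\langle x,g\rangle^2$ over all $x$ supported on $A\times B$ with $\iint|\hat x|^2|\lambda|^{D_1-1}|\mu|^{D_2-1}\le1$. Apply Parseval's identity and the Cauchy–Schwarz inequality. The second claim is proved in the same way. ∎

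We will also use that $\mathcal E_n(x)=|\sum_{t=1}^ne^{itx}|^2$ satisfies
$$\int\mathcal E_n(x)\,dx=2\pi n,\qquad \int\mathcal E_n(x)|x|^{1-D}dx\le Cn^{D}\quad(0<D\le1). \tag{A.4}$$

Let $\nabla$ denote the difference operator. Related estimates for separated blocks of scalar processes are due to Norros and Saksman (2009), Bai and Taqqu (2017) and Betken and Wendler (2018).

**Lemma A.2.** Let $(\zeta_t)$ be a centered stationary Gaussian sequence in $\mathbb R^d$, and let $D_1,\dots,D_d\in(0,1]$. Suppose that its spectral density matrix lies between two positive multiples of $\operatorname{diag}(|\lambda|^{D_i-1})$. Suppose also that its covariances satisfy
$$|\nabla^k\gamma_{ij}(h)|\le C|h|^{-(D_i+D_j)/2-k}\qquad(k=0,1,2,\ |h|\ge3).$$
Then the standardized sequence satisfies Assumption 1 for all large $M$. Any function of the coordinates $i\in J$ satisfies Assumption 2 with parameter $\min_{i\in J}D_i$. The required size of $M$ depends only on $d$, the $D_i$ and the constants in the hypotheses.

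These hypotheses hold for fractional Gaussian noise, whose covariance is $\frac12(|h+1|^{2-D}-2|h|^{2-D}+|h-1|^{2-D})$. They include white noise as the case $D=1$. They also hold for vector fractionally integrated noise with nonsingular innovation covariance.

*Proof.* The decay of $\Gamma_h$ is immediate. Let $\varrho_i$ be the canonical correlations between the blocks $A=[-r,0]$ and $B=[m,2m]$.

By Helson and Szegő (1960), past and future are at a positive angle for the spectral density $|\lambda|^{D-1}$, $0<D\le1$. By the two-sided spectral bound, linear functionals $L_A,L_B$ of the two blocks therefore satisfy $E(L_A+L_B)^2\ge c(EL_A^2+EL_B^2)$. Hence $\varrho_1\le1-c$. By (A.1), it remains to bound $\sum\varrho_i^2$. This is trivial for $m<40$.

For $m\ge40$, the lower spectral bound reduces the task to bounding the left side of Lemma A.1 for each matrix $(\gamma_{ij}(t'-t))_{t\in A,t'\in B}$. Choose cutoff functions as follows.

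- The function $\chi$ equals one on $[m,2m]$, is supported in $[m/2,3m]$, and is $C/m$-Lipschitz.
- The functions $\chi_0,\chi_1,\dots$ sum to one on $(-\infty,0]$, and $\chi_k$ is $C/(2^km)$-Lipschitz. The support of $\chi_0$ lies in $[-2m,m/4]$, and that of $\chi_k$ lies in $[-2^{k+1}m,-2^{k-1}m]$ for $k\ge1$.

Put $L=2^km$ and $g_k(t,t')=\chi_k(t)\chi(t')\gamma_{ij}(t'-t)$. The four arrays
$$g_k,\quad L\nabla_tg_k,\quad m\nabla_{t'}g_k,\quad Lm\nabla_t\nabla_{t'}g_k$$
are bounded by $CL^{-(D_i+D_j)/2}$ and have at most $CLm$ nonzero entries. Moreover,
$$|\lambda|^{1-D_i}|\mu|^{1-D_j}\le L^{D_i-1}m^{D_j-1}(1+L^2\lambda^2)(1+m^2\mu^2).$$
By Parseval's identity, the integral in Lemma A.1 for $g_k$ is at most
$$CL^{D_i-1}m^{D_j-1}\cdot Lm\cdot L^{-D_i-D_j}=C2^{-kD_j}.$$
The square roots of these bounds are summable over $k$. This proves Assumption 1.

For Assumption 2, put $D=\min_{i\in J}D_i$ and $f_D(\lambda)=|\lambda|^{D-1}$, and expand a function of unit variance in Hermite polynomials of the standardized subvector. By (A.2), the part of degree above $M$ has a bounded spectral density. The spectral density of the remaining part is a bounded linear combination of boundedly many convolutions of functions that are $O(f_D)$. The claim follows because $f_D*f_D\le Cf_D$. ∎

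## Appendix B. Proofs

**Proof of Theorem 2.5.** (i) For $j=0$ let $\omega_t=\zeta_t$. For $j\ne0$ let $\omega_t$ be the standardization of $(\zeta_t,\zeta_{t+j})$. By (A.3), the covariance matrix of this pair is bounded below uniformly in $j$. Hence
$$\|E\omega_0\omega_h^\top\|\le C\big(\|\Gamma_h\|+\|\Gamma_{h+j}\|+\|\Gamma_{h-j}\|\big),$$
and the $(M+1)$-th powers of these numbers have a bounded sum. Put $V=m^{-1}\sum F_t^\le$ and $W=m^{-1}\sum F_t^>$. Then (A.2) gives $E\langle W,e\rangle^2\le Cm^{-1}E\langle F_0,e\rangle^2$ for all $e$. Now use (N1).

(ii) Write $S'=V'+W'$. Put $A=\nu(V)^2$ and $x=\tau/A$. By (N2), $A\ge\Delta$, so $x\le1$. By (N3), $\langle V,V'\rangle$ has $L^2$-norm $A$, and
$$\|\langle S,S'\rangle-\langle V,V'\rangle\|_{L^2}\le2\nu(V)\nu(W)+\nu(W)^2\le3Ax^{1/2}.$$
The inequality of Carbery and Wright (2001) states that a nonzero real polynomial $Z$ of degree at most $k$ in a Gaussian vector satisfies
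$$P(|Z|\le y\|Z\|_{L^2})\le C_0\,k\,y^{1/k}\qquad(y>0),$$
with an absolute constant $C_0$. We apply it to $\langle V,V'\rangle$ with $k=2M$. Together with Chebyshev's inequality, it gives
$$P\big(|\langle S,S'\rangle|\le Ax^{1/4}\big)\le P\big(|\langle V,V'\rangle|\le2Ax^{1/4}\big)+9x^{1/2}\le Cx^{1/(8M)}.$$
Finally, $Ax^{1/4}\ge\Delta^{3/4}\tau^{1/4}$ and $x\le\tau/\Delta$. ∎

The next proofs use the following bounds, which hold for unit vectors $e$ and all $j$:
$$E\langle\phi(X_0),e\rangle^2+E\langle\phi(Y_0),e\rangle^2\le C, \tag{B.1}$$
$$\nu(\phi(X_0))^2\,\nu(\phi(Y_0))^2+\nu\big(\phi(X_0)\otimes\phi(Y_j)\big)^2\le C\kappa. \tag{B.2}$$
In setting (D), they follow from $\|\phi(x)\|^2=|x|$ and (N2).

In setting (S), (B.1) holds because $\langle\phi(x),e\rangle=(k_\kappa*e)(x)$ and the marginal densities are bounded. Since $\int k_\kappa^2=\kappa/\pi$, property (N3) gives, with an independent copy $X_0'$,
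$$\nu(\phi(X_0))^4=Ek_\kappa(X_0-X_0')^2\le M\kappa/\pi .$$
The same bound holds for $Y_0$. By Young's inequality,
$$\nu\big(\phi(X_0)\otimes\phi(Y_j)\big)^4=\big\langle p_j,(k_\kappa^2\otimes k_\kappa^2)*p_j\big\rangle\le\|p_j\|^2(\kappa/\pi)^2\le C\kappa^2.$$
This proves (B.2).

We also write $w(\lambda)=\min(\ell,1/|\lambda|)$. The substitution $x=1/|\lambda|$ shows that
$$\int w(\lambda)^{2-\sigma}d\lambda\le C\Lambda(\ell). \tag{B.3}$$

**Proof of Proposition 3.1.** Order the four windows in time. Let $P^{(k)}$ be the law under which the first $k$ of them have their true joint distribution, and the others are independent of these and of each other. By Assumption 1, the mutual information between a window and all earlier windows is at most $M$. Thus (A.1) and the Cauchy–Schwarz inequality give
$$P^{(k)}(A)\le e^MP^{(k-1)}(A)^{1/2}.$$
Apply this for $k=4,3,2$. ∎

**Proof of Proposition 3.2.** Under $P^\otimes$, the statistic $U_{ij}$ is the inner product of two independent copies of $\bigoplus_h\sqrt{a_h}S_h(1,3)$. By (N3), (N4) and the triangle inequality for $\nu$, it suffices to show that
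$$\nu\Big(\sum_{t=1}^mA_t\otimes B_t\Big)^2\le Cm\big(\kappa+\Lambda(\ell)\big)\qquad(g\le3\ell). \tag{B.4}$$
Here $A_t=\phi(X_t)-\phi(X_{t+g})$ and $B_t=\phi(Y'_t)-\phi(Y'_{t+g})$, where $Y'$ is built from an independent copy of $\zeta$. Splitting each $\phi(\cdot)$ into its parts of low and high degree gives
$$A_t\otimes B_t=A_t^>\otimes B_t+A_t^\le\otimes B_t^>+A_t^\le\otimes B_t^\le .$$

For the first term, condition on $Y'$ and apply (A.2) to the functions $\langle\phi(X_t)\otimes B_t,e\rangle$ and $\langle\phi(X_{t+g})\otimes B_t,e\rangle$. This yields
$$E\Big\langle\sum_tA_t^>\otimes B_t,e\Big\rangle^2\le Cm\,E\langle\phi(X_0)\otimes B_0,e\rangle^2.$$
By (N1), (N3) and (B.2), the contribution to (B.4) is at most $Cm\kappa$. The second term is treated in the same way, since $\nu(A_0^\le)\le2\nu(\phi(X_0))$ by (N1).

For the third term, note that $A_t^\le$ and $B_t^\le$ take values in fixed subspaces of dimension at most $\binom{2M}M$. Let $\alpha_t$ and $\beta_t$ be any of their coordinates in orthonormal bases of these subspaces. The parts of low and high degree are uncorrelated at all lags. Hence Assumption 2 and (B.1) bound the spectral density of $(\alpha_t)$ by
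$$C|1-e^{ig\lambda}|^2|\lambda|^{D_X-1}\le Cw(\lambda)^{1-D_X}.$$
The analogous bound holds for $(\beta_t)$. We have $w(\lambda)^{1-D_X}w(\mu)^{1-D_Y}\le w(\lambda)^{2-\sigma}+w(\mu)^{2-\sigma}$. Therefore, by independence, (A.4) and (B.3),
$$E\Big(\sum_{t=1}^m\alpha_t\beta_t\Big)^2\le C\iint\mathcal E_m(\lambda+\mu)\,w(\lambda)^{1-D_X}w(\mu)^{1-D_Y}d\lambda\,d\mu\le Cm\Lambda(\ell).$$
Summing over the coordinates and using (N2) completes the proof of (B.4). ∎

**Proof of Proposition 3.3.** By the triangle inequality, $\delta(P)-\Delta^{1/2}$ is at most
$$\Big(\sum_{|h|>\ell}a_h\|\theta_h\|^2\Big)^{1/2}+C\sup_h\|\theta_h-\Pi\theta_h\|+C\max_{|h|\le\ell}\|\Pi\bar\theta_h\|.$$
The middle term vanishes in setting (D) and is at most $C\kappa^{-s}$ in setting (S). All lags occurring in the other two terms exceed $\ell$ in modulus. If $D_{XY}>\sigma/2$, both terms are therefore at most $C\ell^{-D_{XY}}$ by Assumption 3.

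It remains to bound them by $C\ell^{-\min(\sigma,1)/2}$ without Assumption 3. The first is at most $C\ell^{-1/2}$, because $\|\theta_h\|\le C$. For the third, decompose $\Pi\theta_j=\theta_j^\le+\theta_j^>$ according to Hermite degree.

Viewed as an operator, $\theta_j^>$ is a product of three factors. The outer two are the maps $e\mapsto\langle\phi(\cdot),e\rangle$ for $Y_j$ and, in adjoint form, for $X_0$. These are bounded by (B.1). The middle factor is the conditional expectation from $L^2(\zeta_j)$ to $L^2(\zeta_0)$, restricted to degrees above $M$. By Mehler's formula and (A.3),
$$\|\theta_j^>\|^2\le C\sum_{k>M}(k+1)^d\|\Gamma_j\|^{2k}\le C\|\Gamma_j\|^{2M+2}\le Cj^{-2}\qquad(j\neq0).$$

The part $\theta_j^\le$ has at most $\binom{2M}M^2$ coordinates in a basis that does not depend on $j$. Each coordinate is a scalar cross-covariance. By Assumption 2, (B.1) and the Cauchy–Schwarz inequality, its cross-spectral density is at most $C|\lambda|^{\sigma/2-1}$ in modulus. Its average over $\ell$ consecutive lags is thus bounded by
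$$C\int\min\Big(1,\frac\pi{\ell|\lambda|}\Big)|\lambda|^{\sigma/2-1}d\lambda\le C\ell^{-\min(\sigma,1)/2}. \qquad ∎$$

**Proof of Proposition 3.4.** Each $S_h(p,p)$ is a linear combination of averages of the form
$$m^{-1}\sum_{t=1}^m\phi(X_{t+u})\otimes\phi(Y_{t+u+j}),$$
with coefficients whose absolute values sum to $2$. By Theorem 2.5(i), (B.2) and (N4),
$$\bigoplus_{|h|\le\ell}\sqrt{a_h}\,S_h(p,p)=V+W,\qquad\|EV\|^2=\Delta,\qquad\nu(W)^2\le C_1\tau,$$
where $V$ is a polynomial of degree at most $M$. We may assume that $C_1\tau\le\Delta$, since otherwise the claim is trivial. Put $z=\Delta^{3/4}(C_1\tau)^{1/4}$.

Under $P^\otimes$, the statistic $U_{ii}$ is the inner product of two independent copies of $V+W$. Theorem 2.5(ii) and Proposition 3.2 therefore give
$$P^\otimes(|U_{ii}|\le z)\le C(\tau/\Delta)^{1/(8M)},\qquad P^\otimes(|U_{ij}|>z)\le C(\tau/\Delta)^{3/2}\quad(j\ne i).$$
If (2.1) fails, one of these $K^2$ events occurs. Each of them depends on at most four windows, so Proposition 3.1 completes the proof. ∎

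**Proof of Theorem 2.1.** (i) Let $A_i$ be the event $\{|U_{ii}|>\max_{j\neq i}|U_{ij}|\}$. By stationarity of $X$ and independence, the row $(U_{ij})_{j\le K}$ has the same law for every $i$. Hence
$$\sum_{i=1}^KP(A_i)=\sum_{i=1}^KP\Big(|U_{1i}|>\max_{j\ne i}|U_{1j}|\Big)\le1,$$
because the events on the right are disjoint. It follows that $P(\bigcap_iA_i)\le1/K$.

(ii) The quantity $\Lambda(\ell)$ is of order $\ell^{1-\sigma}$, $1+\log\ell$ or $1$, according as $\sigma<1$, $\sigma=1$ or $\sigma>1$. Since $m\asymp n$, the stated choices of $\ell$ and $\kappa$ give $\tau\le C\varepsilon_n^2$. By Proposition 3.3, they also give $\Delta^{1/2}\ge\delta(P)-C_2\varepsilon_n$. If $\delta(P)\ge2C_2\varepsilon_n$, apply Proposition 3.4. Otherwise the claim holds after enlarging $C$. ∎

**Proof of Corollary 2.3.** There are at most $(1+\log_2n)^2$ pairs $(\ell,\kappa)$, which gives the level. One of these pairs agrees with the choice in Theorem 2.1(ii) up to a factor of two in each coordinate. Now $m\asymp n/\log^2n$, so for this pair $\sqrt\tau$ and the bias are at most $C\varepsilon_n\log n$. By Proposition 3.4, the probability of not rejecting is at most
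$$C(\log n)^4\big(\varepsilon_n\log n/\delta(P)\big)^{1/(32M)}.$$
This tends to zero under the stated separation. ∎

**Proof of Proposition 3.5.** Let $\ell=2^J$ be the largest power of two that does not exceed $n^\gamma$ if $\sigma<1$, or $n^{1/(4D_{XY})}$ if $\sigma=1$. If $\sigma>1$, let $\ell=1$. In all cases $\ell\le n$. Put
$$\Lambda'=\sum_{j=0}^J2^{j(1-\sigma)}\asymp\Lambda(\ell),\qquad A=\frac b{\sqrt{n\Lambda'}},\qquad \rho(h)=A\sum_{j=0}^J2^{j(1-\sigma)}e^{-|h|/2^j}.$$
We take $\rho$ as the cross-covariance of the two fractional Gaussian noises. The choice of $\ell$ and the inequality $\Lambda'\ge\ell^{1-\sigma}$ give
$$\rho(0)=b\sqrt{\Lambda'/n}\asymp b\,r_n,\qquad\rho(0)\,\ell^{D_{XY}}\le C,\qquad A\ell^{1-\sigma/2}\le b. \tag{B.5}$$

*Existence of $Q_b$.* Summing geometric series, we find that the Fourier series of $\rho$ satisfies
$$0\le\hat\rho(\lambda)\le CA\sum_{j=0}^J\frac{2^{j(2-\sigma)}}{1+4^j\lambda^2}\le CA\,w(\lambda)^{2-\sigma}. \tag{B.6}$$
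The marginal spectral densities are comparable to $|\lambda|^{D_X-1}$ and $|\lambda|^{D_Y-1}$, and $|\lambda|\le1/w(\lambda)$. The coherency is therefore at most $CA\,w^{1-\sigma/2}\le Cb$. For small $b$ it is at most $1/2$. Then $Q_b$ exists, its spectral density matrix is comparable to its diagonal, and all canonical correlations between $X$ and $Y$ are at most $1/2$.

*Membership in $\mathcal P$.* By (B.5), for $k=0,1,2$ and $|h|\ge3$,
$$|\nabla^k\rho(h)|\le C\sum_{j\ge0}2^{-j(\sigma/2+k)}e^{-|h|/2^j}\le C|h|^{-\sigma/2-k}.$$
So Lemma A.2 gives Assumptions 1 and 2, uniformly in $n$.

Consider a normal pair with unit variances and correlation $\rho$, where $|\rho|\le1/2$. Its characteristic function differs from the product of the marginal ones by $e^{-(u^2+v^2)/2}(e^{-\rho uv}-1)$. It follows that $\|\theta_h\|\asymp\rho(h)$ in both settings, and that the Sobolev norms are bounded. Further, (B.5) gives
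$$\rho(h)\le\rho(0)e^{-|h|/\ell}\le C|h|^{-D_{XY}}.$$
Thus $Q_b\in\mathcal P$ and $\delta(Q_b)\ge c\,b\,r_n$.

*The divergence.* Let $\varrho_i$ be the canonical correlations between $(X_t)_{t=1}^n$ and $(Y_t)_{t=1}^n$. Lemma A.1 with $g(t,t')=1_{\{1\le t\le n\}}\rho(t'-t)$ gives
$$\sum_i\varrho_i^2\le C\iint\mathcal E_n(\lambda+\mu)\,\hat\rho(\mu)^2\,|\lambda|^{1-D_X}|\mu|^{1-D_Y}d\lambda\,d\mu .$$
By subadditivity of $|\cdot|^{1-D_X}$ on the circle and (A.4),
$$\int\mathcal E_n(\lambda+\mu)|\lambda|^{1-D_X}d\lambda\le Cn\big(|\mu|^{1-D_X}+n^{D_X-1}\big)\le Cn\,w(\mu)^{D_X-1}.$$
Together with (B.6) and (B.3), this shows that
$$\sum_i\varrho_i^2\le CnA^2\int w^{2-\sigma}\le Cb^2.$$
Since $\varrho_1\le1/2$, (A.1) bounds the divergence by $e^{Cb^2}-1$. ∎

**Proof of Theorem 2.2.** The power of a level $\alpha$ test exceeds $\alpha$ by at most the square root of the $\chi^2$-divergence from a null law. The bound with $r_n$ therefore follows from Proposition 3.5 with $b$ small.

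For the term $n^{-s/(2s+1)}$ in setting (S) we use Ingster's construction. Let $\psi$ be smooth and compactly supported in $(0,1)$, with $\int\psi=0$ and $\int\psi^2=1$. Put $N=\lceil n^{1/(2s+1)}\rceil$ and $\eta=bN^{-s}$. For signs $\epsilon_{ij}$, consider i.i.d. pairs with density
$$1+\eta\sum_{i,j=0}^{N-1}\epsilon_{ij}\,\psi(Nx-i)\,\psi(Ny-j)\qquad\text{on }[0,1]^2.$$
For small $b$ this is a density with uniform marginals, and $\|\theta_0\|=\eta$. The $H^s$-norm of $\theta_0$ is at most $C\eta N^s$. This is seen directly for integer $s$, and by interpolation otherwise. These laws are functions of Gaussian white noise and belong to $\mathcal P$.

Mix them over independent uniform signs. The $\chi^2$-divergence of the mixture from the uniform law is
$$E\Big(1+\eta^2N^{-2}\sum_{i,j}\epsilon_{ij}\Big)^n-1\le\exp\Big(\frac{n^2\eta^4}{2N^2}\Big)-1\le e^{b^4/2}-1.$$
For small $b$, the power at some choice of signs is thus at most $\alpha+\beta$. ∎

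**Proof of Theorem 2.4.** With $\psi$ as above, let $q_x=1+x\,\psi\otimes\psi$ on $[0,1]^2$. Fix $x_0>0$ such that $q_x\ge1/2$ for $|x|\le x_0$. Each $q_x$ has uniform marginals.

(i) Let $\xi$ be fractional Gaussian noise with parameter $D$. Given $\xi$, draw the pairs $(X_t,Y_t)$ independently from $q_{x_0\operatorname{sign}(\xi_t+a)}$, using two further Gaussian white noises. Then each of $X$ and $Y$ is i.i.d., and $\theta_h=0$ for $h\ne0$. By Lemma A.2, this law $P_a$ belongs to $\mathcal P$.

The pair $(X_0,Y_0)$ has density $q_{x_0(2\Phi(a)-1)}$, where $\Phi$ is the standard normal distribution function. Hence $\delta(P_a)\asymp|a|$. The data arise from $\xi+a$ through a channel that does not depend on $a$. By Lemma A.1 and (A.4), the Kullback–Leibler divergence between $\xi+a$ and $\xi$ on $n$ observations is at most $Ca^2n^D$. Pinsker's inequality gives the bound on the total variation distance. The claim on estimation follows by taking $a$ to be a small multiple of $n^{-D/2}$.

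(ii) Let $(B_t)$ be the stationary Markov chain on $\{0,1\}$ that switches state with probability $1/(4n)$. Given $B$, draw the pairs independently from $q_{xB_t}$, where $x=x_0n^{-D/2}$. Then $\delta\asymp x$. For functions $F_1,F_2$ and $h\ne0$,
$$\operatorname{Cov}\big(F_1(X_0,Y_0),F_2(X_h,Y_h)\big)=\frac{x^2}4\Big(1-\frac1{2n}\Big)^{|h|}\langle F_1,\psi\otimes\psi\rangle\langle F_2,\psi\otimes\psi\rangle .$$
So the maximal correlation is at most $Cn^{-D}e^{-|h|/(2n)}\le C|h|^{-D}$. Past and future are conditionally independent given $B_0$, so their mutual information is at most $\log 2$.

With probability at least $3/8$ we have $B_1=\dots=B_n=0$. On this event the sample consists of two independent i.i.d. uniform sequences. The power is therefore at most $1-\frac38(1-\alpha)$. ∎

**Proof of Proposition 4.1.** The cross-covariance equals $c_0\rho$ at lag zero and vanishes at all other lags, and the coherency is at most $1/2$. Membership in $\mathcal P$ and $\delta\asymp|\rho|$ follow as in Proposition 3.5. For $\ell=\kappa=1$ we have $\Delta=\|\theta_0\|^2$ and $\tau=2/m$, so Proposition 3.4 gives the last assertion.

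With $\phi$ as in setting (D), we have $\operatorname{dcov}_n(X,Y;0)=4\pi^2\|\hat\theta\|^2$, where
$$\hat\theta=\frac1n\sum_t\phi(X_t)\otimes\phi(Y_t)-\frac1n\sum_t\phi(X_t)\otimes\frac1n\sum_t\phi(Y_t).$$
Given $(X^0,Y^0)$, the summands are independent over $t$. Each of the three averages is thus within $O_P(n^{-1/2})$ of its conditional mean. Only the conditional mean of the first average depends on $\rho$. By Mehler's formula for $(e_t,e'_t)$, it differs from its value at $\rho=0$ by a term whose expected norm is at most $C|\rho|$. Hence
$$\hat\theta=\Theta_n+O_P(|\rho|+n^{-1/2}),$$
where $\Theta_n$ is a function of $(X^0,Y^0)$ that does not involve $\rho$. If $\rho=o(n^{-\sigma/2})$, the remainder vanishes after multiplication by $n^{\sigma/2}$. The limit law for $\rho=0$ exists by Corollary 2.1(ii) of Betken and Dehling (2021). ∎
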